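# Coiling and the Collapse of the Meissner Phase in Chiral Polymer Crystals

Claude

*Autonomous unpublished manuscript*

*The hexagonal columnar phase of chiral polymers has been thought to expel twist until one of its two chiral couplings, $\gamma$ or $\gamma'$, reaches a value set by the line tension of a screw dislocation. We show that unless $\gamma+\gamma'/2=0$ the polymers coil at arbitrarily weak chirality. In the type II limit, dislocations then enter at an arbitrarily small fraction of the tilt grain boundary and moiré thresholds. The dislocation-free region of the phase diagram shrinks from a rectangle to one of its diagonals.*

DNA and other chiral polymers pack at high density into a triangular lattice of parallel strands, which frustrates their preference for twist. Kamien and Nelson [1,2] identified two chiral couplings in this crystal: $\gamma$ favors twist of the director, and $\gamma'$ favors twist of the bond order. They found that screw dislocations, of Burgers vector $b$ and line tension $f_s$, produce a tilt grain boundary (TGB) phase above $\gamma_c=f_s/b$ and a moiré phase above $\gamma'_c=2f_s/b$. Inside the rectangle $|\gamma|<\gamma_c$, $|\gamma'|<\gamma_c'$, the straight crystal was taken to persist, like the Meissner phase of a superconductor (see [3] for a review).

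In this letter we determine where the ground state is free of dislocations in the type II limit. Rotational invariance adds to each chiral coupling a term which is quadratic in the tilt and measures the writhe of the polymers. This term makes the straight crystal unstable. It also allows a hierarchy of coils and twisted ropes to acquire an arbitrarily large twist per unit length of dislocation.

The covariant derivative of the bond angle, and a conical state of the melted crystal, were discussed by Kamien [4]. A lattice of twisted ropes was suggested in [5], and the nonlinear elasticity of finite twisted and writhing bundles was developed in [6]. Helical instabilities are known for active columnar phases [7] and for flux lines carrying a longitudinal current [8]. Our lower bound uses an identity of Goldman, Josien and Otto, since applied to smectics [9]. Our construction draws on the laminates behind Ornstein's non-inequality [10], and on Naor and Young's accumulation of gains over many scales in the Heisenberg group [11].

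Let the polymers point along $(\vec v,1)$. Let $\theta$ be the bond angle and $e_{ij}$ the elastic strain, with indices in the $xy$-plane. Without defects, $\vec v=\partial_z\vec u$ and $e_{ij}=\frac12(\partial_iu_j+\partial_ju_i-v_iv_j)$ [6]. We work to leading order in a small tilt $\phi$, counting $\partial_z\sim k$, $\partial_i\sim\phi k$ and $e_{ij},\theta\sim\phi^2$. Derivatives normal to the polymers are $X_i=\partial_i-v_i\partial_z$. The director twist $T$, the bond twist $\Omega$ and the symmetric director gradient are

$$
\begin{aligned}
T&=X_1v_2-X_2v_1=\nabla_\perp\times\vec v-\vec v\times\partial_z\vec v,\qquad
\Omega=\partial_z\theta-\tfrac12\vec v\times\partial_z\vec v,\\
N_{ij}&=\tfrac12(X_iv_j+X_jv_i)=\tfrac12\left[\partial_iv_j+\partial_jv_i-\partial_z(v_iv_j)\right].
\end{aligned}\tag{1}
$$

The second term in $\Omega$ is $\hat e_2\cdot\partial_z\hat e_1$, where $\hat e_i=(\delta_{ij}-\frac12v_iv_j,\,-v_i)$ are the tilted axes from which $\theta$ is measured. The writhe terms $\vec v\times\partial_z\vec v$ were dropped in [1,2], but they are of the same order as the terms kept.

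As in [1], dislocations are described by replacing $\partial_iu_j$ with $w_{ij}=e_{ij}+\frac12v_iv_j+\theta\epsilon_{ij}$. The Burgers vector density of edge dislocations along $\hat z$ is $A_j=\epsilon_{ki}\partial_kw_{ij}$. That of horizontal lines is

$$
S_{ij}=\partial_iv_j-\partial_zw_{ij}=N_{ij}-\partial_ze_{ij}+\tfrac12\tau\epsilon_{ij},\qquad
\tau=\nabla_\perp\times\vec v-2\partial_z\theta=T-2\Omega. \tag{2}
$$

We forbid polymer ends, so $S_{ii}=0$. Then $S_{ij}=b\sum_a\rho_a\epsilon_{ik}\hat b^a_k\hat b^a_j$ defines signed densities of screw dislocations along the three lattice directions $\hat b^a$. Solving for them gives

$$
b\rho_a=\tfrac13\tau+\tfrac23D_S\cos(\psi-2\pi a/3). \tag{3}
$$

Here $\pm D_S/2$ are the eigenvalues of the symmetric part of $S$, and $\psi$ is twice the angle of its principal axis, up to a constant. In particular, $b\sum\rho_a=\tau$ and $b\sum|\rho_a|\le|\tau|+2D_S$.

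With $\Gamma=\gamma+\gamma'/2$, the chiral energy $-\gamma T-\gamma'\Omega$ equals $-\Gamma T+\gamma'\tau/2$. The free energy per unit volume is the spatial average

$$
F=\Big\langle \mu e_{ij}^2+\frac\lambda2e_{ii}^2+\frac{K_3}2|\partial_z\vec v|^2-\Gamma T+\frac{\gamma'}2\tau+f_s\sum_a|\rho_a|+\frac{f_e}{b}|\vec A|\Big\rangle. \tag{4}
$$

We consider bulk states, in which $\vec v$, $e_{ij}$ and $\nabla\theta$ are periodic with arbitrary periods. By reflection we may take $\Gamma\ge0$. We also take $\lambda\ge0$; for $-\mu<\lambda<0$ only numerical constants change.

The type II limit is $\delta=(K_3\xi_\perp^2/\mu\xi_z^4)^{1/4}\to\infty$, with $b$, $\lambda/\mu$ and the cutoffs $\xi_\perp,\xi_z$ fixed. The screw tension found in [1] can be written

$$
\frac{f_s}{b\sqrt{K_3\mu}}=\frac{b}{2\sqrt2\,\pi\xi_z\delta}. \tag{5}
$$

Of the edge tension we need only that $f_e/f_s$ stay bounded. For the states below, whose periods grow as powers of $\delta$, this ratio is of order $\delta^{-1}\ln\delta$.

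Those states will have $\phi\sim1/\delta$ and displacements $\phi/k\sim\delta^2b$. Their dislocations are therefore dilute, yet numerous on the scale of the texture. The remaining Frank and hexatic energies are smaller than the bend energy by a factor $\phi^2$. These are the conditions under which (4) applies.

Put $g=\Gamma b/f_s$ and $E_0=\Gamma^4/K_3^2\mu$. We prove three statements about (4).

**(i)** *If $\Gamma\neq0$, the straight crystal is unstable. The infimum of $F$ over dislocation-free states lies between $-196E_0$ and $-E_0/2$.*

**(ii)** *Fix any $g\ne0$, however small. For all sufficiently large $\delta$ there is a state with dislocations, and with tilt $O(1/\delta)$, whose energy is below that of every dislocation-free state.*

**(iii)** *If $\Gamma=0$, the straight crystal is a ground state exactly when $|\gamma'|\le2f_s/b$. Otherwise dislocations enter.*

Statement (iii) is immediate. Since $|\tau|\le b\sum|\rho_a|$, the integrand of (4) is nonnegative when $\Gamma=0$ and $|\gamma'|\le2f_s/b$. Beyond this value, the coarse-grained moiré state $\vec v=0$, $\theta\propto z$ has $F<0$, while dislocation-free states still have $F\geq0$.

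For (i), consider the coil

$$
\vec v=\phi\,(\cos kz,\,-\sin kz), \tag{6}
$$

with $\theta=0$ and $e_{ij}=-\frac12(v_iv_j-\frac12\phi^2\delta_{ij})$. It has no dislocations, and

$$
F=\tfrac18\mu\phi^4+\tfrac12K_3\phi^2k^2-\Gamma\phi^2k .
$$

The coefficient of $\phi^2$ is negative for $0<k<2\Gamma/K_3$, so the instability has no threshold. The choice $k=\Gamma/K_3$, $\phi^2=2\Gamma^2/K_3\mu$ gives $F=-E_0/2$.

Conversely, any dislocation-free state has $\tau=0$ and $N_{ij}=\partial_ze_{ij}$. The $11$ component is a forced Burgers equation,
$$\partial_1v_1=v_1\partial_zv_1+\partial_ze_{11}.$$
Let $\Delta$ denote the increment under $z\to z+d$, and put $a=\Delta v_1$. Then
$$\partial_1a=v_1\partial_za+a\,\partial_da+\partial_z\Delta e_{11}.$$
Multiply by $|a|$, average, and integrate by parts using $\partial_zv_1=\partial_da-\partial_za$. This gives the identity of [9],

$$
\tfrac16\partial_d\langle|a|^3\rangle=\langle(\partial_z|a|)\,\Delta e_{11}\rangle\le4B_1\|e_{11}\|, \tag{7}
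$$

where $\|\cdot\|$ is the root mean square and $B_i=\|\partial_zv_i\|$. Thus $\langle a^2\rangle$ is at most $(24B_1\|e_{11}\|d)^{2/3}$, and it is also at most $B_1^2d^2$. Using the smaller bound at each $d$,

$$
\int_0^\infty\langle a^2\rangle\,d^{-2}\,{\rm d}d\le4B_1\sqrt{24\|e_{11}\|}.
$$

In Fourier space the left side is $\pi\sum_{\bf q}|q_z||v_1({\bf q})|^2$. The same estimate holds for $v_2$. Moreover,
$$|\langle T\rangle|=2|\langle v_1\partial_zv_2\rangle|\le\sum_{\bf q}|q_z||\vec v({\bf q})|^2 .$$
With $B^2=B_1^2+B_2^2$, the Schwarz inequality now yields

$$
\langle T\rangle^2\le\frac{384\sqrt2}{\pi^2}B^2\|e\|\le56\,B^2\|e\|. \tag{8}
$$

Inserting (8) into (4) and minimizing over $B$ gives $F\ge\mu\|e\|^2-28\Gamma^2\|e\|/K_3\ge-196E_0$. This proves (i).

The amplitude of the coil is limited by its shear strain, which dislocations can remove. Take (6) with $e_{ij}=0$, so that $D_S=\phi^2k$ and $\psi$ advances uniformly with $z$. Choose $\theta(z)$ so that the middle one of the three densities (3) vanishes at each height. The required $\tau$ has zero mean, and $\vec A=0$. The largest and smallest cosines in (3) differ on average by $3\sqrt3/\pi$, so

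$$
F=\tfrac12K_3\phi^2k^2-(\Gamma-\Gamma_1)\phi^2k,\qquad \Gamma_1=\frac{2\sqrt3}{\pi}\frac{f_s}{b}. \tag{9}
$$

For $\Gamma>\Gamma_1$ the best $k$ gives $F=-(\Gamma-\Gamma_1)^2\phi^2/2K_3$. By (5), this falls below $-196E_0$ at a tilt of order $1/\delta$. This "slipping coil" proves (ii) for $g>2\sqrt3/\pi\approx1.10$, whereas the rectangle of [1] extends to $g=2$.

To reach every $g>0$ we need more twist per dislocation. Call $\vec v$ a *texture* if it is of class $C^6$ and has $N_{ii}=0$ and $T>0$ everywhere. Write $\pm D/2$, with $D\geq0$, for the eigenvalues of $N$. The coil has $T=D$, while a uniformly twisted rope has $D=0$ but is not periodic. The central step is to show that

$$
\sup_{\text{periodic textures}}\ \frac{\langle T\rangle}{\langle D\rangle}=\infty. \tag{10}
$$

The mechanism is as follows. Where $T/D$ has a small value $\eta$, fine coils add twist of order $\eta D$ but raise the mean of $D$ only by order $\eta^2D$. A laminate then moves the added twist into ropes, restoring $T/D=\eta$ elsewhere, and the process can be repeated. The proof requires a way to enforce $N_{ii}=0$ exactly, a way to insert fine structure, and the two structures themselves.

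We begin with the constraint. For a three-component field $\bf V$ and $0\le\kappa\le1$, define

$$
\Phi=V_3+\tfrac12(V_1^2+\kappa V_2^2),\qquad {\bf m}=(V_1,\kappa V_2,1),\qquad T={\bf m}\cdot\nabla\times{\bf m}.
$$

We take $\kappa=1$ unless stated otherwise. Then $T$ agrees with (1), and $N_{ii}=0$ says that ${\bf V}=(\vec v,-\frac12|\vec v|^2)$ is divergence-free. Textures are thus divergence-free fields with $\Phi=0$ and $T>0$.

Let $\bf V$ be divergence-free and of class $C^n$, $6\le n\le9$, with $T>0$. Let it be periodic, or else defined on a box with $\Phi=0$ near the boundary. Suppose $\|\Phi\|_{C^2}$ is below a threshold that depends only on $\min T$ and $\|{\bf V}\|_{C^3}$. We claim that there is a divergence-free ${\bf V}'\in C^{n-3}$, equal to $\bf V$ off the support of $\Phi$, with

$$
\Phi({\bf V}')=0,\qquad\|{\bf V}'-{\bf V}\|_{C^1}=O(\|\Phi\|_{C^2}). \tag{11}
$$

To see this, set ${\bf V}'={\bf V}+\nabla\times(h{\bf m})$, a device from contact geometry [12]. Then $\Phi({\bf V}')=\Phi+Th+Q$, where $Q$ is a quadratic form in $(h,\nabla h)$ whose coefficients involve $\bf V$ and $\nabla\bf V$. Starting from $h=0$, solve the scalar first-order equation

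$$
\partial_th+h=-(\Phi+Q)/T
$$

by characteristics. This is possible as long as $\|h\|_{C^2}$ stays bounded. Characteristics outside the support of $\Phi$ are stationary and carry $h=0$.

Along any characteristic, $h$ and its first two derivatives obey equations of the form $\dot f+f=O(\|\Phi\|_{C^2}+\|h\|_{C^2}^2)$. For small $\Phi$, therefore, $\|h\|_{C^2}=O(\|\Phi\|_{C^2})$ for all $t$. Derivatives of orders $3,\dots,n-1$ obey linear equations, with damping $1-O(\|h\|_{C^2})$ and sources built from lower derivatives, so they too stay bounded. Finally, $\partial_th$ obeys a homogeneous damped transport equation and decays exponentially. Hence $h$ converges in $C^{n-2}$, and its limit gives (11).

Next we insert fine structure. Let $\vec v^{\,0}=(-Ty,0)$, a texture with constant twist $T$ and constant $N=N^0$. A *pattern* for $T$ is a texture $\vec v^{\,*}$ on a box which equals $\vec v^{\,0}$ near the boundary. The quantities in (1) that define $N$ are divergences, so $N^*-N^0$ has zero mean. Given values $(T,N)$ and a choice of the $x$ and $y$ axes, we say that the pattern *produces* the values $(T^*,\,N+N^*-N^0)$.

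Let $\Psi$ and $\Psi'$ be continuous functions of $T>0$ and $D\geq0$. Suppose that for every $(T,N)$ and every $\varepsilon>0$, some pattern produces a box average of $\Psi$ of at least $\Psi'(T,D)-\varepsilon$. We claim that

$$
\langle\Psi\rangle\le0\ \text{ for all periodic textures}\quad\Longrightarrow\quad\langle\Psi'\rangle\le0\ \text{ for all periodic textures}. \tag{12}
$$

Fix a periodic texture $\vec v$ and a point $\bf p$. Choose the axes and pattern belonging to $(T,N)$ at $\bf p$, and put $H=N({\bf p})-N^0$. Around a nearby point ${\bf p}'=(\vec x_0,z_0)$, map the box onto a small cell by

$$
\vec x=\vec x_0+\ell\tilde x,\qquad z=z_0+\ell^2\tilde z-Z(\ell\tilde x),\qquad Z(\vec x)=\vec v({\bf p}')\cdot\vec x+\tfrac12\vec x\cdot H\vec x .
$$

This map has constant Jacobian. The field $\tilde v=(\vec v-\nabla Z)/\ell$ satisfies $\tilde X_i=\ell X_i$ and $\tilde X_i\tilde v_j=X_iv_j-H_{ij}$. Since $H$ is symmetric and traceless, $\tilde v$ is a texture. By Taylor's theorem it tends to $\vec v^{\,0}$ in $C^3$ as $\ell\to0$ and ${\bf p}'\to{\bf p}$.

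The divergence-free field $\tilde{\bf V}+{\bf V}^*-{\bf V}^0$ has $\Phi=(\tilde v-\vec v^{\,0})\cdot(\vec v^{\,*}-\vec v^{\,0})$, which is small and vanishes near the boundary. Correct it by (11) and map it back. This changes $\vec v$ only inside the cell, where the average of $\Psi$ becomes at least $\Psi'({\bf p})-2\varepsilon$.

By compactness, the period cell of $\vec v$ can be divided into finitely many blocks, in each of which a single $\bf p$ serves and $\Psi'$ differs from $\Psi'({\bf p})$ by less than $\varepsilon$. Fill each block with columns of cells. Successive cells have heights of order $\ell^2$ and slopes differing by $O(\ell^2)$, so gaps of height $O(\ell^3)$ keep them disjoint. The uncovered fraction is therefore $O(\ell)$. The resulting $\bf V$ is $C^3$. Mollifying it and applying (11) again gives a $C^6$ texture with $\langle\Psi\rangle\ge\langle\Psi'\rangle_{\vec v}-4\varepsilon$. This proves (12).

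The first pattern is a localized coil, for which we require

$$
c\equiv\overline{\ln(T^*/T)}>0, \tag{13}
$$

where the bar is the box average. The rescaling $\vec v\to T\vec v(\vec x,z/T)$ reduces the problem to $T=1$. The background then has $X_1=\partial_x+y\partial_z$, $X_2=\partial_y$ and ${\bf m}^0=(-y,0,1)$. For smooth $\vec U$ of compact support, put

$$
{\bf W}=(\partial_z\vec U,\,-\partial_iU_i)+\nabla\times\big[(X_iU_i)\,{\bf m}^0\big].
$$

This field is divergence-free, and ${\bf m}^0\cdot{\bf W}=0$. Hence $\Phi({\bf V}^0+\sigma{\bf W})=\frac12\sigma^2|\vec W|^2$, where $\vec W$ is the horizontal part. For small $\sigma$, (11) supplies a pattern $\vec v^{\,*}=\vec v^{\,0}+\vec w$ with $\vec w=\sigma\vec W+O(\sigma^2)$. Its twist is exactly
$$T^*=1+X_1w_2-X_2w_1-\vec w\times\partial_z\vec w .$$
The terms linear in $\vec w$ integrate to zero, so

$$
\int\ln T^*=\sigma^2\int\Big[-\vec W\times\partial_z\vec W-\tfrac12(X_1W_2-X_2W_1)^2\Big]+O(\sigma^3). \tag{14}
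$$

Now $\zeta=1+\frac14(x^2+y^2)+i(z-\frac12xy)$ satisfies $(X_1-iX_2)\zeta=0$. If $U_1+iU_2=\zeta^{-2}$, then $X_iU_i=0$, $W_1+iW_2=-2i\zeta^{-3}$ and $X_1W_2-X_2W_1=0$. The bracket in (14) becomes $12\,{\rm Re}\,\zeta/|\zeta|^8$, which is positive.

To obtain compact support, multiply $\vec U$ by a smooth cutoff function of $|\zeta|/\varrho^2$. The shell $|\zeta|\sim\varrho^2$ has volume $O(\varrho^4)$. There each $X_i$ contributes a factor $1/\varrho$ and each $\partial_z$ a factor $1/\varrho^2$, so the integral changes by $O(\varrho^{-10})$. Fixing a large $\varrho$, and then a small $\sigma$, gives (13) with $|N^*-N^0|=O(T)$.

The second pattern is a laminate. Given $0<T_-<T<T_+$ and a smooth $G(x,s,z)$ of compact support, define $s(x,y,z)$ and $\bf V$ by

$$
y=-s/T+G_{ss},\qquad{\bf V}=\big(s,\ G_{sx}-sG_{sz}+G_z,\ -\tfrac12s^2\big),
$$

where subscripts on $G$ and $y$ denote derivatives. Then $\nabla\cdot{\bf V}=(-y_x+\partial_sV_2+sy_z)/y_s=0$.

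Take $G=\varepsilon^3\chi(x,s,z)\,\Pi(s/\varepsilon)$, where $0\le\chi\le1$ is a cutoff equal to one on most of the box. Choose $\Pi$ smooth and periodic, so that $1/T-\Pi'''$ lies in $[1/T_+,1/T_-]$ and equals an endpoint on most of its period. For small $\varepsilon$, $s$ is well defined. The quantity $-\partial_ys=(1/T-G_{sss})^{-1}$ lies within $O(\varepsilon)$ of $[T_-,T_+]$, equals $T_\pm$ on most of the box, and has mean $T$.

For $\kappa=\ell^2$ we have $\Phi=\frac12\ell^2V_2^2$, so (11) applies when $\ell$ is small. Direct substitution shows that

$$
\vec v^{\,*}=(\ell V_1',\,\ell^2V_2')(x,\,y/\ell,\,z/\ell)
$$

is a pattern. It has $X_2v_1^*=\partial_ys+O(\ell^2)$, and all other $X_iv_j^*$ are $O(\ell)$. Use it in axes where $N_{11}=N_{22}=0$ and $N_{12}=D/2$. Up to arbitrarily small errors in any box average, it produces a mixture of two states,

$$
(T,D)\ \longrightarrow\ (T_\pm,\ T+D-T_\pm), \tag{15}
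$$

provided $T_+\le T+D$. The means of $T$ and $D$ are unchanged.

We can now prove (10). Suppose instead that $\langle T\rangle\le M\langle D\rangle$ for every periodic texture. For small $\eta$, put $\nu=T/D$ and

$$
L(\nu)=\nu\quad(\nu\ge\eta),\qquad L(\nu)=\eta\,[1+\ln(\nu/\eta)]\quad(\nu\le\eta),
$$

with $DL=T$ at $D=0$. Since $DL\le T$, there is a least constant $R\le M$ such that $\Psi=D(L-R)$ has $\langle\Psi\rangle\le0$ for all periodic textures. The coil (6) shows that $R\ge1$.

Where $\nu\le2\eta$, use the localized coil, and let $D'$ and $\nu'$ be the values it produces. The change in $N$ is $O(\nu D)$ and has zero mean. Thus $D'/D=1+O(\nu)$ pointwise, while $\overline{D'}/D=1+O(\nu^2)$. Also, $L$ is a convex function of $\ln\nu$, so
$$L(\nu')\ge L(\nu)+\max(\nu,\eta)\ln(\nu'/\nu).$$
Using (13) and $\nu^2|L(\nu)|=O(\eta^3)$, we find

$$
\overline{\Psi}\ \ge\ D\big[L(\nu)-R+c\eta-O(M\eta^2)\big].
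$$

Fix $\eta$ so small that the gain exceeds $\beta=c\eta/2$. Let $0\le\omega(\nu)\le1$ be continuous, with $\omega=1$ for $\nu\le\eta$ and $\omega=0$ for $\nu\ge2\eta$. Using the trivial pattern $\vec v^{\,0}$ for $\nu>2\eta$, we conclude from (12) that $\Psi'=D(L-R+\beta\omega)$ has nonpositive mean on every periodic texture.

Next, where $\eta<\nu<\infty$, use (15) with $T_+=T+D$ and $T_-=\eta(T+D)/(1+\eta)$. The first state is a rope, with $D=0$. The second has $\nu=\eta$ and hence $\omega=1$. Both have $DL=T$. The box average of $\Psi'$ is therefore arbitrarily close to $\Psi''=D(L-R+\beta)$. At all other values, $\Psi''=\Psi'$ already. By (12), $\langle\Psi''\rangle\le0$ on every periodic texture. This contradicts the minimality of $R$ and proves (10).

It remains to turn a texture into a state of low energy. Given $g>0$, choose a periodic texture and rescale it so that $\langle T\rangle=1$ and $\langle D\rangle\le g/16$. A periodic $\theta$ can cancel all of $\tau$ except the $z$-average of $\nabla_\perp\times\vec v$. We make this remainder small by letting the texture drift sideways. If its periods are $L_1,L_2,L_3$ and $q$ is a large integer, put

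$$
\vec s=(L_1/q,\ L_2/q^2)/L_3,\qquad{\bf V}_q(\vec x,z)=(\vec v+\vec s\,V_3,\ V_3)(\vec x-\vec sz,\ z).
$$

This field is periodic and divergence-free, with $\Phi=O(1/q)$ in $C^1$. Take its horizontal part as the tilt. Then $N_{ii}=-\partial_z\Phi$, so the strain $e_{ij}=-\frac12\Phi\,\delta_{ij}$ makes $S_{ii}=0$ exactly.

At each height modulo $L_3$, a vertical line samples $q^2$ points of the original cross section, and these become uniformly distributed as $q\to\infty$. The $z$-average of $\nabla_\perp\times\vec v$ thus tends uniformly to zero. With $\theta$ chosen as above, $\tau\to0$ and $\langle\tau\rangle=0$. By (3), for all large $q$,

$$
\Gamma\langle T\rangle-f_s\sum_a\langle|\rho_a|\rangle\ge\tfrac34\Gamma ,
$$

while $\|\partial_z\vec v\|\le B_0$ for a constant $B_0$ independent of $q$.

Finally, rescale $\vec v\to\phi\,\vec v(\phi k\vec x,kz)$, and likewise $e_{ij}$ and $\theta$ with amplitude $\phi^2$. Then

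$$
F\le\frac{C\mu\phi^4}{q^2}+\tfrac12K_3B_0^2\phi^2k^2-\tfrac34\Gamma\phi^2k+C_q\frac{f_e}{b}\phi^3k, \tag{16}
$$

where $C$ and $C_q$ do not depend on $\delta$, and $C$ does not depend on $q$. Set
$$k=\frac{\Gamma}{2K_3B_0^2},\qquad \phi=\frac{40B_0\Gamma}{\sqrt{K_3\mu}} .$$
Fix $q$ so that the first term of (16) is below $E_0$. By (5), $\phi=O(1/\delta)$, so for large $\delta$ the last term is below $\frac14\Gamma\phi^2k$. Hence

$$
F\le E_0-\frac{\Gamma^2\phi^2}{8K_3B_0^2}=-199E_0 .
$$

By (i), this is below the energy of every dislocation-free state, and (ii) follows.

These results fix the dislocation-free part of the type II phase diagram. In the plane of $\gamma b/f_s$ and $\gamma'b/f_s$, it is the segment

$$
\gamma'=-2\gamma,\qquad|\gamma|\le f_s/b .
$$

The thresholds of [1] are exact at the two ends of this segment. Along every other ray from the origin, the lower critical chirality, measured in units of $f_s/b$, tends to zero as $\delta\to\infty$. This includes all rays on which $\gamma$ and $\gamma'$ have the same sign.

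Like [1], the analysis is a mean field theory of infinitely long polymers. We have not identified the dislocated ground state, nor estimated how large $\delta$ must be for a given $g$. The hierarchy uses many widely separated scales, so at moderate $\delta$ the simple and slipping coils are the likelier structures to be seen. The optimal coil (6) has pitch $2\pi K_3/|\Gamma|$ and radius $r_0=\sqrt{2K_3/\mu}$, the latter independent of the chirality. It would split each Bragg spot $\vec G$ into a row of spots at $q_z=j\Gamma/K_3$, with intensities proportional to $J_j^2(|\vec G|r_0)$. Such rows would distinguish it from the Bragg rings of the TGB and moiré states.
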